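\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\title{An Explicit Counterexample to Bremermann's Problem on Runge Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 2$ we define, by one explicit inequality, a bounded strictly
pseudoconvex domain in $\C^n$ with real analytic boundary which fails to be
Runge, although all its sections by complex lines are simply connected. Both
the failure of the Runge property and the statement about sections follow from
the maximum principle in one variable.
\end{abstract}

\section{Introduction}

The following problem goes back to Bremermann \cite{Br}:

\begin{quote}
Must a Stein domain $D\subset\C^n$ be Runge if its complement in each complex
line is connected?
\end{quote}

Here Runge means that every holomorphic function on $D$ is a limit of
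polynomials, uniformly on compact sets. Joi\c ta \cite{Jo} showed that the
answer is no, in the following strong form.

\begin{quote}
\emph{For every $n\geq2$ there is a bounded, strictly pseudoconvex domain
$D\subset\C^n$ with smooth real analytic boundary such that $D$ is not Runge
and $l\cap D$ is simply connected for every complex line $l$.}
\end{quote}

\noindent The purpose of this note is to give a short, direct proof of his
theorem.

As in \cite{Jo}, a simply connected open set is allowed to be empty or
disconnected. This is unavoidable, since a domain whose nonempty sections are
all connected and simply connected is Runge (\cite{Ho}, Theorem 4.7.8). For a
bounded open set $G\subset\C$ the following conditions are classically
equivalent: every component of $G$ is simply connected; $\C\setminus G$ is
connected; $G$ is Runge in $\C$; $G$ contains the interior of every Jordan
curve lying in $G$. We will verify the last one.

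The proof in \cite{Jo} starts from Wermer's non-Runge image of a polydisc
\cite{We}, locates the level at which the sublevel sets of an exhaustion
function cease to be Runge, and controls the tangencies with complex lines by a
generic perturbation. Abe \cite{Ab} gave another negative answer, based on
domains that are simply connected and rationally convex without being
polynomially convex. A third is due to Wold \cite{Wo}. Using a compact set of
Stolzenberg and Anders\'en--Lempert theory, he constructed a Fatou--Bieberbach
domain which is Runge in $\C^*\times\C$ but not in $\C^2$. He then observed that
a Jordan curve in a line section, being null-homotopic in the domain, does not
wind around $\{z=0\}$. The disc that it bounds therefore lies in
$\C^*\times\C$, and hence in the domain.

Wold's argument is the closest to ours, and we use the same reduction to
$\C^*\times\C$. The new point is that the domain need not be simply connected,
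because only curves lying in complex lines have to be kept from winding around
$\{z=0\}$. The inequality $\re(w/z^2)>0$ achieves this. It also holds on the
circle $\{(\zeta,\zeta^2):|\zeta|=1\}$, which does wind around $\{z=0\}$ and
thus gives the classical obstruction to approximating $1/z$ by polynomials. Our
domain is a tube around this circle, and no earlier example of a non-Runge
domain is needed.

\section{The Example}

We write the points of $\C^n$ as $(z,w,t)$, with $z,w\in\C$ and $t\in\C^{n-2}$
(for $n=2$ the variable $t$ is absent). On $X:=\C^*\times\C^{n-1}$ we put
$$
\rho(z,w,t):=|z|^2+\frac1{|z|^2}+\Big|\frac{w}{z^2}-1\Big|^2+\|t\|^2,
\qquad D:=\{p\in X:\rho(p)<3\}.
$$
Since $|z|^2+|z|^{-2}\geq2$, we have $|w/z^2-1|<1$ on $D$. In particular
\begin{equation}
z\neq0\quad\text{and}\quad\re\frac{w}{z^2}>0\qquad\text{on }D.\tag{$*$}
\end{equation}

\medskip

We begin by checking that \emph{$D$ is a bounded, strictly pseudoconvex domain
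with smooth real analytic boundary}. Set $v:=(w/z^2-1,t)\in\C^{n-1}$. The map
$(z,w,t)\mapsto(z,v)$ is a biholomorphism of $X$ onto itself, and in the new
coordinates
$$\rho=|z|^2+|z|^{-2}+\|v\|^2.$$
This function is real analytic and strictly plurisubharmonic, with complex
Hessian $\operatorname{diag}(1+|z|^{-4},1,\dots,1)$, and $\{\rho\leq3\}$ is a
compact subset of $X$. Its critical points are given by $|z|=1$, $v=0$. There
$\rho=2$, so $3$ is a regular value. Finally, $D$ is connected, because
shrinking $v$ to $0$ joins each of its points to the annulus
$\{|z|^2+|z|^{-2}<3,\ v=0\}$. This proves the claim. In particular $D$ is Stein.

\medskip

Next, \emph{$D$ is not Runge}. The function $1/z$ is holomorphic on $D$, and $D$
contains the circle $K:=\{(\zeta,\zeta^2,0):|\zeta|=1\}$, on which $\rho=2$.
Suppose that a polynomial $P$ satisfied $|1/z-P|<1$ on $K$. Then the polynomial
$1-\zeta P(\zeta,\zeta^2,0)$ would have modulus less than $1$ on the unit circle
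and the value $1$ at the origin, contrary to the maximum principle.

\medskip

It remains to show that \emph{$l\cap D$ is simply connected for every complex
line $l$}. If $z$ is constant on $l$, then $l\cap D$ is convex, because each
slice $D\cap\{z=\mathrm{const}\}$ is empty or an open ellipsoid. Otherwise $l$
has a parametrization
$$\lambda(\zeta)=(\zeta,\ a\zeta+b,\ c\zeta+d),\qquad a,b\in\C,\quad
c,d\in\C^{n-2}.$$
It identifies $l\cap D$ with $G:=\{\zeta\in\C^*:u(\zeta)<3\}$, where
$u:=\rho\circ\lambda$ is subharmonic on $\C^*$.

The set $G$ misses a ray issuing from the origin. Indeed, choose $\eta\in\C^*$
with $\re(b/\eta^2)\leq0$. Replacing $\eta$ by $-\eta$ if necessary, we also
have $\re(a/\eta)\leq0$. At the point $\lambda(r\eta)$, for every $r>0$, we then
get
$$\re\frac{w}{z^2}=\frac1r\re\frac a\eta+\frac1{r^2}\re\frac b{\eta^2}\leq0.$$
By $(*)$, the ray $R:=\{r\eta:r\geq0\}$ is disjoint from $G$.

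Now let $\gamma\subset G$ be a Jordan curve with interior $\Delta$. The ray $R$
is connected, unbounded and disjoint from $\gamma$, so it lies in the exterior
of $\gamma$. Thus $0\notin\overline\Delta$, and $u$ is subharmonic in a
neighborhood of $\overline\Delta$. The maximum principle gives
$u\leq\max_\gamma u<3$ on $\Delta$, that is, $\Delta\subset G$. Hence $l\cap D$
is simply connected, and the theorem is proved.

\end{document}
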